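\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\tube}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ds}{d_{\Sp}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{defn}{Definition}

\title[Spheres in a nearly linear band of dimensions]{The Gromov--Hausdorff distance between spheres\\ in a nearly linear band of dimensions}
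\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Gromov--Hausdorff distance between the round spheres $\Sp^m$ and $\Sp^n$ for all $m<n\leq m+cm/\log m$, where $c>0$ is an absolute constant. It equals $\frac12\arccos\big(\frac{-1}{m+1}\big)$, the Borsuk--Ulam lower bound of Lim, M\'emoli and Smith. This formula fails for $n>2m+2$, so the width of the range is optimal up to a factor of order $\log m$. We also prove that the distance is $\frac\pi4+\Theta(\frac1m)$ for all $m<n\leq(1+c)m$, and that the first plateau of the Vietoris--Rips coindex of $\Sp^m$ has width $\Theta(m)$; the known lower bound for this width was logarithmic. The optimal correspondences are built around the fixed point set of a map that solves a renaming problem of the kind studied in distributed computing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

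Exact values of the Gromov--Hausdorff distance are scarce, even for round spheres. Lim, M\'emoli and Smith \cite{LMS} found a topological lower bound for $\dgh(\Sp^m,\Sp^n)$, $0<m<n$, that depends only on $m$. They showed that it is attained for three pairs $(m,n)$ and conjectured that it is attained whenever $n=m+1$. In the last question of \cite[\S1.2]{LMS} they went further, and raised the possibility that it is attained in a whole band of pairs around the diagonal $m=n$.

The conjecture was recently proved by Kim, Lim and M\'emoli \cite{KLM}. This paper concerns the band. We show that it exists and that its width is $m^{1-o(1)}$.

\subsection{Basic definitions}

A relation $R\subseteq X\times Y$ between compact metric spaces is a \emph{correspondence} if it projects onto both factors. The \emph{distortion} of a nonempty relation is
$$\dis(R):=\sup_{(x,y),(x',y')\in R}\big|d_X(x,x')-d_Y(y,y')\big|,$$
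and $\dgh(X,Y)$ is one half of the infimal distortion of a correspondence \cite[Theorem 7.3.25]{BBI}. Unit spheres carry the geodesic metric $\ds(x,x')=\arccos\langle x,x'\rangle$. As in \cite{LMS}, we write
$$\g_{m,n}:=\dgh(\Sp^m,\Sp^n),\qquad \zeta_m:=\arccos\Big(\frac{-1}{m+1}\Big).$$
Thus $\zeta_m$ is the distance between two vertices of a regular simplex inscribed in $\Sp^m$. We regard such a simplex as an unordered set of $m+2$ points. The space of all of them, with the Hausdorff metric and the involution $P\mapsto-P$, is denoted by $F_m$. A map that commutes with given involutions is \emph{odd}.

Following \cite{ABC}, let $c_{m,n}$ be the infimum of the scales $r$ for which there is a continuous odd map from $\Sp^n$ to the Vietoris--Rips complex of $\Sp^m$ at scale $r$.

\subsection*{Known results on $\dgh(\Sp^m,\Sp^n)$.}

For $0<m<n$ one has
\begin{equation}\label{eq:lb}
2\g_{m,n}\geq c_{m,n}\geq\zeta_m .
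\end{equation}
The bound $2\g_{m,n}\geq\zeta_m$ was derived in \cite{LMS} from a theorem of Dubins and Schwarz \cite{DS}, and its refinement \eqref{eq:lb} is due to Adams et al.\ \cite{ABC}. Harrison and Jeffs \cite{HJ} computed $\g_{1,n}$ for all $n$. The equality $\g_{m,m+1}=\frac12\zeta_m$ was proved for $m\leq2$ in \cite{LMS}, for $m=3$ by Rodr\'iguez Mart\'in \cite{RM}, and for all $m$ in \cite{KLM}. To our knowledge, the literature contains no exact value with $2\leq m$ and $m+2\leq n<\infty$.

Two asymptotic regimes are understood. By \cite{KLM}, $\g_{m,n}\to\frac\pi4$ when $n>m\to\infty$ and $n/m\to1$. Lim, M\'emoli and Wang \cite{LMW1} proved that
\begin{equation}\label{eq:far}
\g_{m,n}\geq\frac\pi2-\sqrt{\frac mn}\Big(\frac\pi2+\sqrt{\log\frac{en}m}\Big),
\end{equation}
so that $\g_{m,n}\to\frac\pi2$ when $n/m\to\infty$.

By \eqref{eq:lb}, the equality $\g_{m,n}=\frac12\zeta_m$ is possible only on the \emph{first plateau} $\{n>m: c_{m,n}=\zeta_m\}$. This plateau is the subject of \cite{LMW2}. For $n>m\geq1$, Main Theorem A of that paper gives
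\begin{equation}\label{eq:join}
c_{m,n}=\zeta_m\quad\Longleftrightarrow\quad\text{there is a continuous odd map from $\Sp^n$ to the join $\Sp^m*F_m$}.
\end{equation}
Using Hurwitz--Radon matrices, its authors show that the plateau has width at least $2\log_2m-O(1)$. They also show that no sphere of dimension larger than $2\log_2m+O(1)$ has a continuous odd map to $F_m$ \cite[Main Theorem B]{LMW2}.

\subsection{Overview of our results}

Our main result is the following.

\begin{theorem}[Exact values in a nearly linear band]\label{thm:band}
There is an absolute constant $c>0$ such that, for all $m\geq2$,
$$\dgh(\Sp^m,\Sp^n)=\frac12\zeta_m\qquad\text{whenever}\qquad m<n\leq m+\frac{cm}{\log m}.$$
\end{theorem}

A part of the same construction gives the distance up to an error $O(1/m)$ in a band of linear width.

\begin{theorem}[Spheres of proportional dimensions]\label{thm:linear}
There are absolute constants $c,C>0$ such that
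$$\frac\pi4+\frac1{2(m+1)}\leq\dgh(\Sp^m,\Sp^n)\leq\frac\pi4+\frac Cm\qquad\text{whenever}\qquad m<n\leq(1+c)m.$$
\end{theorem}

Together with \eqref{eq:far}, this shows that the passage from $\frac\pi4$ to $\frac\pi2$ begins at a ratio $n/m$ strictly larger than one.

\begin{corollary}\label{cor:threshold}
Let $\lambda_*$ be the supremum of the numbers $\lambda>1$ such that $\max_{m<n\leq\lambda m}\g_{m,n}\to\frac\pi4$ as $m\to\infty$. Then $1<\lambda_*<\infty$.
\end{corollary}

For the underlying topological problem we obtain the exact order of growth.

\begin{theorem}[The first plateau has linear width]\label{thm:plateau}
There is an absolute constant $c>0$ such that, for all $m\geq1$:
\begin{enumerate}
\item $c_{m,n}=\zeta_m$ whenever $m<n\leq(1+c)m$;
\item $c_{m,n}>\zeta_m$, and hence $\dgh(\Sp^m,\Sp^n)>\frac12\zeta_m$, whenever $n>2m+2$.
\end{enumerate}
\end{theorem}

The new statement here is (1). Item (2) is a Stiefel--Whitney height bound of the kind obtained in \cite[\S5]{LMW2}, and we include a short proof for completeness.

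\begin{remark}[The idea of the construction]
Write $\Sp^n=\Sp^m*\Sp^{\ell-1}$. The projection onto $\Sp^m$ is singular along $\Sp^{\ell-1}$. To repair it with distortion $\zeta_m$, one would like to match each point of $\Sp^{\ell-1}$ with a regular simplex, continuously and oddly. As recalled above, this is impossible once $\ell$ exceeds about $2\log_2m$. We therefore replace the singular sphere by another set.

Cut $\Sp^{\ell-1}$ by many hyperplanes, or \emph{walls}. Off the walls, an odd family of simplices is obtained by letting each wall control the sign of one coordinate. Crossing a wall then reflects the simplex. This reflection can be replaced by a continuous rotation if two vertices are exchanged along the way. Walls that are crossed at the same time need disjoint pairs of vertices, and there are too few pairs to reserve one for every wall. However, only a small fraction of the walls pass near any given point, so the pairs could be handed out on demand. This is a \emph{renaming problem}. We construct a map whose approximate fixed points solve it, and use the set of these points as the singular set.
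\end{remark}

\begin{remark}[Sources of the ingredients]
Moving a simplex vertex toward a prescribed direction is the mechanism of \cite{RM} and \cite{KLM}, and we use the normalized chords of the latter. The renaming problem comes from distributed computing \cite{ABDPR}. Solving it in rounds, each of which names most of the remaining participants, follows Chlebus and Kowalski \cite{CK}. The use of fixed point equations in which only the values $0$ and $1$ are transmitted reliably is taken from \cite{DFHM}, and protecting such equations by an error-correcting code is an idea from \cite{Rub}.
\end{remark}

\subsection{Additional remarks and questions}

We do not estimate the constants $c$, so Theorem \ref{thm:band} gives no information for any specified small $m$. A factor $\log m$ also remains between Theorem \ref{thm:band} and item (2) of Theorem \ref{thm:plateau}.

\begin{question}
Is there $c>0$ such that $\g_{m,n}=\frac12\zeta_m$ for all $m<n\leq(1+c)m$?
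\end{question}

\begin{question}
What is the value of $\lambda_*$?
\end{question}

\subsection{Organization}

Notation and standard tools are collected in \S\ref{sec:prelim}. In \S\ref{sec:general} we reduce the construction of correspondences to that of certain families of orthonormal vectors, and in \S\ref{sec:linear} we deduce Theorem \ref{thm:linear}. The renaming problem is solved in \S\ref{sec:names}. Theorem \ref{thm:band} is proved in \S\ref{sec:band} and Theorem \ref{thm:plateau} in \S\ref{sec:plateau}. Appendix \ref{app} contains two routine probabilistic arguments.

\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\Pi_V$ for the orthogonal projection onto a subspace $V$, and $[q]:=\{1,\dots,q\}$. Constants implied by $O(\cdot)$ are absolute unless a subscript indicates otherwise.

\subsection{Notation and conventions about spheres}

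Throughout, $N:=m+1$ and $\ell:=n-m\geq1$. A point of $\Sp^n\subset\R^N\oplus\R^\ell$ is written as
$$x=(\sin t\cdot u,\ \cos t\cdot v),\qquad u\in\Sp^m,\quad v\in\Sp^{\ell-1},\quad 0\leq t\leq\tfrac\pi2,$$
and we put $\xi:=\sin t\cdot u$. Primed letters refer to a second point $x'$. The \emph{tube} is the set $\tube:=\{t\leq\frac1{10}\}$. On the tube,
\begin{equation}\label{eq:tube}
|\xi-\xi'|\leq|x-x'|\qquad\text{and}\qquad|v-v'|\leq1.01\,|x-x'|,
\end{equation}
the latter because $|x-x'|^2\geq\cos t\cos t'\,|v-v'|^2$.

A relation $R$ between spheres is \emph{symmetric} if $(x,y)\in R$ implies $(-x,-y)\in R$. Replacing $(x',y')$ by $(-x',-y')$ changes the sign of $\ds(y,y')-\ds(x,x')$; this observation underlies the helmet trick of \cite{LMS}. Hence, for symmetric $R$,
\begin{equation}\label{eq:onesided}
\dis(R)=\sup_{(x,y),(x',y')\in R}\big(\ds(y,y')-\ds(x,x')\big).
\end{equation}

\subsection{Standard tools}

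We use the following facts, in which $0<s<1$. For the first three see \cite[Chapters 4 and 5]{Ver}, and for the last see \cite{Kir}.

\begin{itemize}
\item \emph{Nets.} Every subset of the unit ball of $\R^j$ contains an $s$-net with at most $(3/s)^j$ points.
\item \emph{Concentration.} There is an absolute constant $c_0>0$ such that, if $V\subseteq\R^q$ is a subspace and $y$ is uniformly distributed on $\Sp^{q-1}$, then
\begin{equation}\label{eq:conc}
\mathbb P\Big(|\Pi_Vy|>\sqrt{\dim V/q}+s\Big)\leq2e^{-c_0s^2q}.
\end{equation}
\item \emph{The Johnson--Lindenstrauss lemma.} There is an absolute constant $C$ with the following property. If $X$ is a finite subset of a Hilbert space, $|X|\geq2$ and $q\geq Cs^{-2}\log|X|$, then some linear map to $\R^q$ multiplies the norm of each vector of $X$ by a factor in $[1-s,1+s]$.
\item \emph{Kirszbraun's theorem.} A $1$-Lipschitz map from a subset of a Euclidean space to another Euclidean space has a $1$-Lipschitz extension to the whole space.
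\end{itemize}

\section{A general construction of correspondences}\label{sec:general}

\subsection{Extending a relation from the tube}

We first show that it is enough to work in $\tube$.

\begin{proposition}\label{prop:extend}
There is an absolute constant $\eps_0\in(0,\frac1{100})$ such that the following holds with $\eps=\eps_0$. Let $r\geq\frac\pi2$, and let $R_0\subseteq\tube\times\Sp^m$ be a symmetric relation that projects onto $\tube$ and has $\dis(R_0)\leq r$. Suppose that there are a symmetric set $\mathcal P\subseteq\Sp^{\ell-1}\times\Sp^m$ and odd maps $w_1,\dots,w_A:\Sp^{\ell-1}\to\Sp^m$, with $A\geq1/\eps$, such that:
\begin{enumerate}
\item[(E1)] for all indices $a,a'$, all $v,v'\in\Sp^{\ell-1}$, and all $p$ occurring as a second coordinate in $\mathcal P$,
$$\big|\langle w_a(v),w_{a'}(v')\rangle-\delta_{aa'}\langle v,v'\rangle\big|\leq\eps\qquad\text{and}\qquad|\langle p,w_a(v)\rangle|\leq\eps;$$
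\item[(E2)] $\langle p,p'\rangle\geq-\frac12|v-v'|-\eps$ for all $(v,p),(v',p')\in\mathcal P$;
\item[(E3)] if $(x,y)\in R_0$, then $y=\frac{p+\Psi}{|p+\Psi|}$ for some $p,\Psi$ with $(v,p)\in\mathcal P$, $\langle p,\Psi\rangle\geq0$ and $|\Psi-\frac1{50}\xi|\leq\eps$.
\end{enumerate}
Then $\g_{m,n}\leq\frac r2$.
\end{proposition}

\begin{proof}
Call an index $a$ \emph{admissible} for $u\in\Sp^m$ if $|\langle u,w_a(v)\rangle|\leq\sqrt{2\eps}$ for every $v$. An admissible index exists. Otherwise, by oddness, we could choose points $v_a$ with $\langle u,w_a(v_a)\rangle>\sqrt{2\eps}$, and (E1) would give
$$2\eps A^2<\Big|\sum_aw_a(v_a)\Big|^2\leq A+\eps A^2\leq2\eps A^2 .$$

We add four relations to $R_0$. In $R_1$ and $R_2$, a point $x$ is paired with the normalization of $\cos\phi\cdot w_a(v)+\sin\phi\cdot u$, for each $a$ admissible for $u$, where
\begin{align*}
R_1:&\quad\tfrac1{10}\leq t\leq\tfrac\pi2-\tfrac1{10},&&\phi=\tfrac t2-\tfrac1{40},\\
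R_2:&\quad\tfrac\pi2-\tfrac1{10}\leq t\leq\tfrac\pi2,&&\phi=\tfrac\pi4+\tfrac1{40}.
\end{align*}
When $t=\frac\pi2$, every $v$ is allowed. For a constant $\alpha>0$ to be chosen below, put
\begin{align*}
R_3&:=\big\{\big(\tfrac1{\sqrt2}(y,v),\,y\big):\ \ds(y,p)\leq\alpha\text{ for some $p$ with }(v,p)\in\mathcal P\big\},\\
R_4&:=\big\{\big((y,0),\,y\big):\ \ds(y,p)>\alpha\text{ for all }(v,p)\in\mathcal P\big\}.
\end{align*}
The union of $R_0,\dots,R_4$ is a symmetric correspondence. By \eqref{eq:onesided}, it suffices to prove that
\begin{equation}\label{eq:goal}
\ds(y,y')\leq\tfrac\pi2+D,\qquad D:=\ds(x,x'),
\end{equation}
for any two of its elements $(x,y),(x',y')$ that are not both in $R_0$.

We use a limiting argument. Suppose that \eqref{eq:goal} fails along a sequence of examples with $\eps\to0$. Two elements are described by a bounded number of bounded vectors, which we may move into a Euclidean space of fixed dimension. After passing to a subsequence, these vectors converge and the case under consideration does not change. The \emph{limit configuration} satisfies the relevant conditions with $\eps=0$, and
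\begin{equation}\label{eq:bad}
\ds(y,y')\geq\tfrac\pi2+D .
\end{equation}
In the limit, an element of $R_0\cup R_1\cup R_2$ has the form
\begin{equation}\label{eq:form}
y=\frac{\cos\phi\cdot b+\sin\phi\cdot u}{|\cos\phi\cdot b+\sin\phi\cdot u|},\qquad\langle b,u\rangle\geq0 .
\end{equation}
For $R_1$ and $R_2$ we have $b=w_a(v)\perp u$. For $R_0$ we have $b=p$ and $\phi=\arctan(\frac1{50}\sin t)\leq\frac t2$; if $t=0$ we take $u=p$. In all cases the denominator in \eqref{eq:form} is at least $1$, and $\ds(y,b)\leq\phi$. Also, $\phi=0$ only if $t=0$.

\smallskip\noindent\textbf{Case 1: both elements are in $R_2\cup R_3\cup R_4$.}
For small $\eps$, every such element satisfies $\ds(x,(y,0))\leq\frac\pi4$. For $R_2$ this holds because $\cos(\frac1{10})\sin(\frac\pi4+\frac1{40})>0.72>\frac1{\sqrt2}$. The triangle inequality now gives \eqref{eq:goal}.

\smallskip\noindent\textbf{Case 2: $(x,y)\in R_0\cup R_1$ and $(x',y')\in R_3$.}
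Here we let both $\alpha$ and $\eps$ tend to zero, so that $y'=p'$ and $x'=\frac1{\sqrt2}(p',v')$ in the limit.

If $(x,y)\in R_1$, then $b\perp p'$ and $\langle y,y'\rangle=\sin\phi\,\langle u,p'\rangle$. By \eqref{eq:bad} we have $\langle u,p'\rangle\leq0$, whence $D\geq\frac\pi4$. But $\ds(y,y')\leq\frac\pi2+\phi<\frac{3\pi}4$, contradicting \eqref{eq:bad}.

If $(x,y)\in R_0$, put $\beta:=\ds(v,v')$. Since $\frac12|v-v'|=\sin\frac\beta2$, condition (E2) gives $\ds(y,y')\leq\frac\pi2+\frac\beta2+\frac1{10}$. On the other hand,
$$D+\tfrac1{10}\geq\ds\big((0,v),x'\big)=\arccos\tfrac{\cos\beta}{\sqrt2}\geq\max\big\{\tfrac\pi4,\ \min\{\beta,\tfrac\pi2\},\ \beta-\tfrac\pi4\big\}\geq\tfrac\beta2+\tfrac\pi8 .$$
As $\frac\pi8>\frac15$, this contradicts \eqref{eq:bad}. We may therefore fix $\alpha>0$ so that \eqref{eq:goal} holds in Case 2 for all $\eps\leq\alpha$.

\smallskip\noindent\textbf{Case 3: $(x,y)\in R_0\cup R_1$ and $(x',y')\in R_4$.}
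If $t>0$ in the limit, then $\langle x,(y,0)\rangle>0$ by \eqref{eq:form}, and the triangle inequality contradicts \eqref{eq:bad}. If $t=0$, then $D=\frac\pi2$ and $y=p$. Since $\mathcal P$ is symmetric, $\ds(y,y')\leq\pi-\alpha$, which again contradicts \eqref{eq:bad}.

\smallskip\noindent\textbf{Case 4: $(x,y)\in R_1\cup R_2$, $(x',y')\in R_0\cup R_1$ and $t\geq t'$.}
Up to exchanging the two elements, this covers all remaining pairs.

Suppose first that both elements are defined by the same index $a$. In the limit,
$$\langle y,y'\rangle=\cos\phi\cos\phi'\,\langle v,v'\rangle+\sin\phi\sin\phi'\,\langle u,u'\rangle .$$
Thus $\ds(y,y')$ is the distance between the points obtained from $x,x'$ by changing $t,t'$ into $\phi,\phi'$. As $|t-\phi|$ and $|t'-\phi'|$ are less than $\frac\pi4$, this contradicts \eqref{eq:bad}.

Otherwise $b\perp b'$ by (E1), so \eqref{eq:bad} implies
\begin{equation}\label{eq:D}
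D\leq\phi+\phi'\leq\tfrac\pi2-\tfrac1{20}.
\end{equation}
Put $\gamma:=\ds(u,u')$. If $\gamma\geq\frac\pi2$, then $\cos D\leq\cos t\cos t'$. If $\gamma<\frac\pi2$, then
\begin{equation}\label{eq:gamma}
\sin t\sin\gamma\leq\sin D\leq\sin(\phi+\phi')\sin\gamma-\sin\phi\sin\phi'\cos\gamma .
\end{equation}
The first inequality compares the distance from $x$ to the line $\R x'$ with the distance from $\xi$ to the line $\R u'$. For the second, \eqref{eq:bad} shows that the inner product of the two numerators in \eqref{eq:form} is at most $-\sin D$, and we expand this product using $\langle b,u'\rangle,\langle b',u\rangle\geq-\sin\gamma$.

Assume that $\phi+\phi'<t$. If $\gamma\geq\frac\pi2$, then $D\geq t$, contrary to \eqref{eq:D}. If $\gamma<\frac\pi2$, then \eqref{eq:gamma} forces $\gamma=\phi'=D=0$. This gives $t=t'=0$, which is false.

Finally assume that $\phi+\phi'\geq t$. Then $(x,y)\in R_2$ and $\phi'\geq\frac\pi4-\frac18$, so $t'\geq\frac\pi2-\frac15$ and $\cos t\cos t'\leq\frac1{50}$. If $\gamma<\frac\pi2$, then \eqref{eq:gamma} gives $\frac14\cos\gamma\leq1-\sin t\leq\frac1{200}$. So $\cos\gamma\leq\frac1{50}$ in either case, and $\cos D\leq\frac1{25}<\sin\frac1{20}$. This contradicts \eqref{eq:D}.
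\end{proof}

\subsection{A convenient regular simplex}

We describe the regular simplex in the Haar basis.

\begin{lemma}\label{lem:haar}
For every $N\geq1$ there is a regular simplex $P_N$ inscribed in $\Sp^{N-1}$ whose vertices satisfy $\sum_j|p_j|\leq8$. If $2\leq K<N$, there are moreover disjoint sets $I_0,I_1\subseteq[N]$, with $K/3\leq|I_0|\leq K$ and $|I_1|\geq N/10$, such that:
\begin{enumerate}
\item for $j\in I_1$, the $j$th coordinate is nonzero at exactly two vertices, and changing its sign exchanges them;
\item under an identification of the coordinates in $I_0$ with those of $\R^{|I_0|}$, the projection of each vertex to $\R^{I_0}$ is $\lambda p$ for some $\lambda\in[0,1]$ and $p\in P_{|I_0|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $[N+1]$ into two parts whose sizes differ by at most one, and continue recursively down to singletons. To each split $S=S_1\sqcup S_2$ attach the unit vector $h_S$ proportional to $\mathbf 1_{S_1}/|S_1|-\mathbf 1_{S_2}/|S_2|$. These $N$ vectors form an orthonormal basis of the sum-zero hyperplane of $\R^{N+1}$. In this basis, the $i$th vertex of the standard inscribed simplex has coordinates $\sqrt{(N+1)/N}\,h_S(i)$. This defines $P_N$.

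If $S'$ is the part of $S$ containing $i$, then $|h_S(i)|\leq|S'|^{-1/2}$. The sizes of the successive sets containing $i$ grow by factors of at least $\frac32$. So $\sum_j|p_j|\leq\sqrt2\sum_{j\geq0}(2/3)^{j/2}<8$.

Let $I_1$ index the two-element sets occurring in the larger half of $[N+1]$. By induction, a set of size $s\geq2$ gives rise to at least $s/3$ such sets. This proves the bound on $|I_1|$, and (1) is clear. Starting from the other half, descend until a set $S$ with $|S|\leq K+1$ is first reached, and let $I_0$ index the splits within $S$. Then $|I_0|=|S|-1\geq\lfloor K/2\rfloor\geq K/3$. These splits are the ones that define $P_{|I_0|}$, so the formula for the coordinates gives (2).
\end{proof}

\subsection{From frames to correspondences}

Points of $\Sp^{\ell-1}\times\R^N$ are denoted by $\z=(v,z)$. We use the involution $\z\mapsto-\z$ and the metric
$$\varrho=\varrho(\z,\z'):=|v-v'|+|z-z'|.$$

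\begin{defn}[Slow frames]
An \emph{$\eps$-slow frame of size $K$} consists of odd maps $f_1,\dots,f_K:\Sp^{\ell-1}\to\R^N$ such that, for all $i,j,v,v'$,
$$\big|\langle f_i(v),f_j(v')\rangle-\delta_{ij}\langle v,v'\rangle\big|\leq\eps|v-v'|.$$
In particular, $f_1(v),\dots,f_K(v)$ are orthonormal. We also write $f_j(\z):=f_j(v)$.
\end{defn}

\begin{defn}[Completions]
An \emph{$\eps$-completion} of a slow frame of size $K<N$ consists of:
\begin{itemize}
\item an odd map $\psi:\Sp^{\ell-1}\times\R^N\to\R^N$ with $|\psi|\leq1$ and Lipschitz constant at most $\eps\sqrt K$;
\item for each $\z$ in $Z:=\{\z:|z-\psi(\z)|\leq\frac1{10}\}$, vectors $f_{K+1}(\z),\dots,f_N(\z)$ that complete the frame to an orthonormal basis.
\end{itemize}
A fixed set of at most $N/10$ indices $j>K$ is called \emph{twisted}, and for these $f_j(\z)$ is specified only up to sign. We require, for $\z\in Z$ and $i>K$:
\begin{enumerate}
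\item[(F1)] $f_i(-\z)=-f_i(\z)$, up to sign if $i$ is twisted;
\item[(F2)] $|\langle f_i(\z),f_j(\z')\rangle|\leq\eps\varrho$ for $j\neq i$, whenever $\z'\in Z$ or $j\leq K$;
\item[(F3)] $\langle f_i(\z),f_i(\z')\rangle\geq1-|v-v'|-\eps\varrho$ if $\z'\in Z$ and $i$ is not twisted.
\end{enumerate}
\end{defn}

\begin{proposition}\label{prop:criterion}
There are absolute constants $\eps_1\in(0,1)$ and $K_1$ with the following property. If there is an $\eps_1$-slow frame of size $K\geq K_1$, then $\g_{m,n}\leq\frac12\zeta_{K-1}$. If this frame has an $\eps_1$-completion, then $\g_{m,n}\leq\frac12\zeta_m$.
\end{proposition}

\begin{proof}
We begin with the second statement. Throughout, $\eps=\eps_1$ is taken small and $K_1\geq50$ large in terms of $\eps_0$. Reorder the coordinates in Lemma \ref{lem:haar} so that $I_0=[K']$, where $K/3\leq K'\leq K$, and so that all twisted indices lie in $I_1$.

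\smallskip\noindent\emph{The relation.}
To $x\in\tube$ attach $\z:=(v,\xi/\eps_0)$. By \eqref{eq:tube}, $\varrho\leq2|x-x'|/\eps_0$. Define the odd map
$$\Psi(x):=\frac{10}{\sqrt{K'}}\big(z-\psi(\z)\big)+\frac1{50}\big(\xi-\bar\xi\,\big),$$
where $\bar\xi$ is the point of the ball $\{|\xi|\leq\eps_0\}$ nearest to $\xi$. The second summand is $\frac1{50}$-Lipschitz. It vanishes unless $|z|>1$, and then it has positive inner product with the first summand. For small $\eps$ and large $K$ we therefore have
\begin{equation}\label{eq:Psi}
|\Psi(x)-\Psi(x')|\leq\tfrac1{25}|x-x'|,\qquad|\Psi(x)-\tfrac1{50}\xi|\leq\eps_0,\qquad|\Psi(x)|^2\geq\tfrac1{K'}\ \text{ if }\z\notin Z.
\end{equation}

Let $P(x)$ be the set of vectors $\p=\sum_jp_jf_j(\z)$, where $p$ ranges over $P_N$ if $\z\in Z$, and over $P_{K'}$ otherwise. By item (1) of Lemma \ref{lem:haar}, this set does not depend on the signs of the twisted vectors, and $P(-x)=-P(x)$. Put
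$$R_0:=\Big\{\Big(x,\frac{\p+\Psi(x)}{|\p+\Psi(x)|}\Big):\ x\in\tube,\ \p\in P(x),\ \langle\p,\Psi(x)\rangle\geq0\Big\}.$$
This relation is symmetric. It projects onto $\tube$ because the elements of $P(x)$ sum to zero.

\smallskip\noindent\emph{Comparing vertices.}
We claim that, for $\p\in P(x)$ and $\p'\in P(x')$,
\begin{equation}\label{eq:vertices}
\langle\p,\p'\rangle\geq-\tfrac12|v-v'|-65\eps\varrho-\begin{cases}1/N&\text{if }\z,\z'\in Z,\\1/K'&\text{otherwise}.\end{cases}
\end{equation}
Put $\kappa_j:=\langle f_j(\z),f_j(\z')\rangle$ when both vectors are defined, with signs chosen so that $\kappa_j\geq0$ for twisted $j$. For all other $j$ we have $1-\kappa_j\leq\Delta:=\min\{2,|v-v'|+\eps\varrho\}$. In the expansion of $\langle\p,\p'\rangle$, the terms with two different indices contribute at most $64\eps\varrho$ in absolute value. It remains to bound $\sum_jp_jp'_j\kappa_j$.

If $p=p'$, this sum is at least $\min\{0,1-\Delta\}\geq-\Delta/2$. Suppose that $p\neq p'$ are vertices of the same simplex. Then $\sum_jp_jp'_j<0$ and $\sum_j|p_jp'_j|\leq1$, so the positive products $p_jp'_j$ add up to at most $\frac12$. None of them has a twisted index. Hence the sum is at least $\langle p,p'\rangle-\Delta/2$. The case $p\in P_N$, $p'\in P_{K'}$ reduces to that of two vertices of $P_{K'}$ by item (2) of Lemma \ref{lem:haar}. This proves \eqref{eq:vertices}.

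\smallskip\noindent\emph{The distortion.}
Take two elements $(x,y),(x',y')$ of $R_0$, and abbreviate $\Psi=\Psi(x)$, $\Psi'=\Psi(x')$. Both $\langle\p,\Psi'\rangle$ and $\langle\p',\Psi\rangle$ are at least $-|\Psi-\Psi'|$. Since $|\Psi|,|\Psi'|\leq1$, we also have $\langle\Psi,\Psi'\rangle\geq\max\{|\Psi|^2,|\Psi'|^2\}-|\Psi-\Psi'|$. For small $\eps$, we have $\frac12|v-v'|+65\eps\varrho\leq0.55\,|x-x'|$. So \eqref{eq:Psi} and \eqref{eq:vertices} give
$$\langle\p+\Psi,\p'+\Psi'\rangle\geq-\tfrac1N-0.67\,|x-x'|.$$
Both vectors have norm at least $1$, so the same lower bound holds for $\langle y,y'\rangle$.

Let $r:=\zeta_m$ and $D:=\ds(x,x')$. If $D\leq\pi-r$, then
$$\cos r-\cos(r+D)=|x-x'|\sin\big(r+\tfrac D2\big)\geq|x-x'|\cos\tfrac r2\geq0.7\,|x-x'|,$$
because $\cos r=-1/N\geq-\frac1{50}$. Hence $\ds(y,y')\leq r+D$. This inequality is trivial when $D>\pi-r$. By \eqref{eq:onesided}, $\dis(R_0)\leq r$.

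\smallskip\noindent\emph{The extension.}
Let $\mathcal P:=\{(v,\p):x\in\tube,\ \p\in P(x)\}$. Condition (E3) follows from \eqref{eq:Psi}, and (E2) from \eqref{eq:vertices}. Choose $\lceil1/\eps_0\rceil$ disjoint sets $B_a\subseteq[K]$ of size $M:=\lceil(16/\eps_0)^2\rceil$, and put $w_a:=M^{-1/2}\sum_{j\in B_a}f_j$. Applying (F2) with $z'=z$, we see that the two quantities in (E1) are at most $2M\eps$ and $8(M^{-1/2}+2M^{1/2}\eps)$, respectively. Both are at most $\eps_0$ for small $\eps$. Proposition \ref{prop:extend} now gives $\g_{m,n}\leq\frac12\zeta_m$.

\smallskip
For the first statement, take $\Psi(x):=\frac1{50}\xi$ and define $P(x)$ from $P_K$ at every point of $\tube$. Then \eqref{eq:vertices} holds with last term $1/K$, and the rest of the proof applies with $r=\arccos(-1/K)=\zeta_{K-1}$.
\end{proof}

\section{The proof of Theorem \ref{thm:linear}}\label{sec:linear}

Slow frames of linear size come from nearly isometric bilinear maps.

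\begin{lemma}\label{lem:slow}
For every $\delta>0$ there is $c>0$ such that, if $1\leq\ell,K\leq cq$, then there is an odd map $T$ from $\Sp^{\ell-1}$ to the $q\times K$ matrices with
$$\big\|T(v)^\top T(v')-\langle v,v'\rangle I\big\|\leq\delta|v-v'|\qquad\text{and}\qquad\|T(v)-T(v')\|\leq2|v-v'|.$$
In particular, the columns of $T$ form a $\delta$-slow frame in $\R^q$.
\end{lemma}

\begin{proof}
Let $s>0$ be small. Apply the Johnson--Lindenstrauss lemma to the $e^{O(\ell+K)}$ vectors $v\otimes a\pm v'\otimes a'$, where $v,v'$ and $a,a'$ range over $\frac18$-nets of $\Sp^{\ell-1}$ and $\Sp^{K-1}$. If $c$ is small in terms of $s$, this gives a linear map $\Gamma:\R^\ell\otimes\R^K\to\R^q$. By polarization, the $4$-linear form
$$\langle\Gamma(v\otimes a),\Gamma(v'\otimes a')\rangle-\langle v,v'\rangle\langle a,a'\rangle$$
is $O(s)$ on the nets. Its norm is at most twice its maximum on the nets. So, with $B(v):=\Gamma(v\otimes\cdot\,)$, the bilinear map $E(v,v'):=B(v)^\top B(v')-\langle v,v'\rangle I$ has norm $O(s)$.

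Put $T(v):=B(v)(I+E(v,v))^{-1/2}$. This map is odd and $T(v)^\top T(v)=I$. By the binomial series, $T-B$ has supremum norm and Lipschitz constant $O(s)$ on $\Sp^{\ell-1}$. Thus $T$ is $(1+O(s))$-Lipschitz, and
$$T(v)^\top T(v')-\langle v,v'\rangle I=T(v)^\top\big(T(v')-T(v)\big)-\langle v,v'-v\rangle I$$
differs from $E(v,v'-v)$ by $O(s)|v-v'|$. Both estimates follow for small $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
The lower bound follows from \eqref{eq:lb}, since $\zeta_m=\frac\pi2+\arcsin\frac1{m+1}$. For the upper bound, apply Lemma \ref{lem:slow} with $\delta=\eps_1$, $q=N$ and $K=\lfloor cN\rfloor$. For large $m$ and $\ell\leq cN$, Proposition \ref{prop:criterion} gives $\g_{m,n}\leq\frac\pi4+\frac12\arcsin\frac1K$. After decreasing the constant in the theorem, its range is empty for the remaining values of $m$.
\end{proof}

\section{Renaming via fixed points}\label{sec:names}

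\subsection{Walls and selectors}

We need two families of objects whose existence is standard; proofs are given in Appendix \ref{app}. The first is a uniform hyperplane tessellation, as in \cite{PV}. Its \emph{walls} are the hyperplanes $\{(Gv)_i=0\}$.

\begin{lemma}\label{lem:walls}
For every $\sigma\in(0,\frac12]$ there is $c>0$ such that the following holds for $1\leq\ell\leq cq$. There are a linear map $G:\R^\ell\to\R^q$ with $\|G\|\leq30\sqrt q/\sigma$, a set $\mathcal N\subseteq\Sp^{\ell-1}$ with $|\mathcal N|\leq e^{\sigma q}$, and sign vectors $\chi(v_0)\in\{\pm1\}^q$ for $v_0\in\mathcal N$, such that:
\begin{enumerate}
\item for each $v\in\Sp^{\ell-1}$ there is $v_0\in\mathcal N$ such that $|v-v_0|\leq\sigma$ and $\chi_i(v_0)(Gv)_i\geq1$ for all but at most $\sigma q$ indices $i$;
\item $\chi(v_0)$ and $\chi(v_0')$ differ in at most $(\frac12|v_0-v_0'|+\sigma)q$ coordinates.
\end{enumerate}
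\end{lemma}

The second is a sequence of selectors, as in \cite{KG,DGV}.

\begin{lemma}\label{lem:selectors}
Let $\sigma\in(0,\frac12]$ and $q\geq\max\{16,1/\sigma\}$. There are sets $Q_1,\dots,Q_k\subseteq[q]$ and a function $j:[k]\to[J]$, with $1\leq k=O(\sigma^{1/3}q)$ and $J=O(\log\log q)$, that have the following property. Let $X_1\supseteq\dots\supseteq X_{J+1}$ be subsets of $[q]$ with $|X_1|\leq\sigma q$. If
$$Q_s\cap X_{j(s)}\neq\{i\}\qquad\text{for all $s\in[k]$ and all $i\in X_{j(s)+1}$},$$
then $X_{J+1}$ is empty.
\end{lemma}

We call $s\in[k]$ a \emph{name} and $j(s)$ its \emph{round}. The walls indexed by $Q_s$ will compete for the name $s$. For the rest of this section we fix $\sigma$ so small that $k\leq q$, take $q$ large in terms of $\sigma$ and $\ell\leq\min\{c,1\}q$, and fix the objects given by the two lemmas.

\subsection{States and codes}

Write $\cut(r):=\min\{1,\max\{0,r\}\}$. Let $\Omega$ be the compact set of pairs $\omega=(a,b)$ of $k\times q$ matrices with entries in $[0,1]$ such that
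\begin{itemize}
\item each row of $a$ has at most one nonzero entry, and
\item $b_{s,i}>0$ implies $a_{s,i}=1$.
\end{itemize}
We read $a_{s,i}=1$ as ``wall $i$ claims the name $s$'', and $b_{s,i}=1$ as ``wall $i$ has won it''. A \emph{state} is a point $\tau=(v,\omega)$ of $\Sigma:=\Sp^{\ell-1}\times\Omega$, and we put $\bar\tau:=(-v,\omega)$.

The following continuous functions $\Sigma\to[0,1]$ are called \emph{registers}: the entries $a_{s,i}$ and $b_{s,i}$, and
$$\theta_i:=\cut\Big(\frac12-\frac{J+2}2(Gv)_i\Big),\qquad\lambda_{j,i}:=\cut\Big((J+2)\big(1-|(Gv)_i|\big)-j+1\Big)\quad(1\leq j\leq J+1).$$
Thus $\theta_i$ records the side of wall $i$ on which $v$ lies, and the $\lambda_{j,i}$ switch on one after another as $v$ approaches that wall. Precisely,
\begin{equation}\label{eq:ladder}
\lambda_{1,i}>0\Rightarrow|(Gv)_i|<1,\qquad\lambda_{j+1,i}>0\Rightarrow\lambda_{j,i}=1,\qquad0<\theta_i<1\Rightarrow\lambda_{J+1,i}=1 .
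\end{equation}
We have $\theta_i(\bar\tau)=1-\theta_i(\tau)$, and all other registers take the same value at $\tau$ and $\bar\tau$.

\begin{defn}[Codes]
Let $0<\eta\leq1$. An \emph{$\eta$-code} is a continuous map $h:\Sigma\to\R^M$ such that $|h|\leq\frac12$, $h(\bar\tau)=-h(\tau)$, and $|h(\tau)-h(\tau')|\geq3\eta$ whenever some register equals $0$ at $\tau$ and $1$ at $\tau'$.
\end{defn}

\begin{lemma}\label{lem:code}
There is an absolute constant $C_1$ such that, if $M\geq C_1q\log q$, then there is a $\frac1{10}$-code $h:\Sigma\to\R^M$ with
$$|h(\tau)-h(\tau')|\leq L|v-v'|+|\omega-\omega'|,\qquad L:=30(J+2)\sqrt q/\sigma .$$
\end{lemma}

\begin{proof}
Regard $\Sigma$ as a subset of a Euclidean space through $(v,\omega)\mapsto(Lv,\omega)$. Then all registers are $1$-Lipschitz, and $|\tau-\bar\tau|\geq2$. The set $\Sigma$ lies in a ball of radius $q$ and in a union of $q^k$ subspaces of dimension $\ell+2k\leq3q$. So it contains a $\frac1{100}$-net $\Sigma_0$ of size $e^{O(q\log q)}$, which we may take invariant under $\tau\mapsto\bar\tau$.

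The Gaussian kernel is positive definite, so there are unit vectors $\Xi(\tau)$, $\tau\in\Sigma_0$, with $\langle\Xi(\tau),\Xi(\tau')\rangle=e^{-|\tau-\tau'|^2}$. The map $\Xi$ is $\sqrt2$-Lipschitz. Hence $h_0(\tau):=\frac14(\Xi(\tau)-\Xi(\bar\tau))$ is odd and $\frac1{\sqrt2}$-Lipschitz, and $|h_0|\leq\frac{\sqrt2}4$. If $|\tau-\tau'|\geq0.98$, then
$$|h_0(\tau)-h_0(\tau')|^2\geq\tfrac14\big(1-e^{-4}-e^{-|\tau-\tau'|^2}\big)\geq0.38^2 .$$

Apply the Johnson--Lindenstrauss lemma with $s=\frac1{10}$ to the values of $h_0$ and their differences. This gives an odd $1$-Lipschitz map from $\Sigma_0$ to the ball of radius $\frac12$ in $\R^M$. By Kirszbraun's theorem, followed by projection to the ball, it extends to a $1$-Lipschitz map $h_1$ from $\Sigma$ to that ball. Put $h(\tau):=\frac12(h_1(\tau)-h_1(\bar\tau))$, which does not change the values on $\Sigma_0$. If $|\tau-\tau'|\geq1$, passing to nearby points of $\Sigma_0$ gives $|h(\tau)-h(\tau')|\geq0.9\cdot0.38-0.02>0.3$.
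\end{proof}

\subsection{The fixed point equation}

Fix an $\eta$-code $h:\Sigma\to\R^M$. For each register $F$ we define its \emph{reading} $\widehat F:\R^M\to[0,1]$ by
$$\widehat F(z):=\cut\Big(\frac12+\frac{d_0(z)-d_1(z)}{2\eta}\Big),\qquad d_e(z):=\min\big\{2\eta,\ \dist\big(z,h(F^{-1}(e))\big)\big\},$$
where the distance to the empty set is infinite. Readings are $\frac1\eta$-Lipschitz. They are even, except that $\widehat\theta_i(-z)=1-\widehat\theta_i(z)$. By the definition of a code,
\begin{equation}\label{eq:read}
|z-h(\tau)|\leq\eta\ \text{ and }\ F(\tau)\in\{0,1\}\qquad\Longrightarrow\qquad\widehat F(z)=F(\tau).
\end{equation}

From the readings at $z$ we compute a \emph{bid}, a \emph{score} and a \emph{margin} of wall $i$ for the name $s$:
\begin{align*}
\beta_{s,i}&:=\mathbf 1_{Q_s}(i)\cdot\min\Big(\big\{\widehat\lambda_{j(s),i}\big\}\cup\big\{1-\widehat b_{s',i}:j(s')<j(s)\big\}\Big),\\
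\alpha_{s,i}&:=\beta_{s,i}\,(1+\widehat a_{s,i}),\\
\mu_{s,i}&:=\alpha_{s,i}-\max_{i'\neq i}\alpha_{s,i'} .
\end{align*}
So a wall bids if it is close enough to $v$ and has not won in an earlier round, and an existing claim doubles its score. For each $s$, at most one margin is positive. Therefore
$$\omega(z):=\Big(\big(\cut(2\mu_{s,i})\big)_{s,i},\ \big(\cut(2\mu_{s,i}-1)\big)_{s,i}\Big)$$
belongs to $\Omega$, and $\omega(-z)=\omega(z)$. We set
\begin{equation}\label{eq:psi}
\psi(v,z):=h\big(v,\omega(z)\big),\qquad Z:=\big\{(v,z):|z-\psi(v,z)|\leq\eta\big\},\qquad\vartheta_i(z):=\pi\,\widehat\theta_i(z).
\end{equation}
The map $\psi$ is continuous and odd, so $Z=-Z$. Each entry of $\omega(z)$ is $O(1/\eta)$-Lipschitz, and $\omega(z)-\omega(z')$ has at most $4k$ nonzero entries. Hence, for the code of Lemma \ref{lem:code},
\begin{equation}\label{eq:lip}
\psi\text{ has Lipschitz constant }O_\sigma\big(\sqrt q\,\log\log q\big).
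\end{equation}

Call $i$ \emph{active} at $z$ if $0<\vartheta_i(z)<\pi$. The next proposition says that, on $Z$, the active walls have distinct names, and that a wall keeps its name while it is active.

\begin{proposition}\label{prop:names}
To each $\z\in Z$ one can attach a set $I(\z)\subseteq[q]$ and an injection $\nu_\z:I(\z)\to[k]$ so that:
\begin{enumerate}
\item $I(-\z)=I(\z)$ and $\nu_{-\z}=\nu_\z$;
\item if $\z,\z'\in Z$, $|z-z'|<\eta$ and $i$ is active at $z$, then $i\in I(\z)\cap I(\z')$ and $\nu_\z(i)=\nu_{\z'}(i)$.
\end{enumerate}
Moreover, if $\z\in Z$ and $|(Gv)_i|\geq1$, then $\cos\vartheta_i(z)=\sgn(Gv)_i$.
\end{proposition}

\begin{proof}
Fix $\z\in Z$. We evaluate registers at $\tau:=(v,\omega(z))$ and readings at $z$. Since $|z-h(\tau)|\leq\eta$, we may use \eqref{eq:read}. This gives the last assertion at once. It also gives the second of the following three observations.
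\begin{enumerate}
\item[(i)] If $\beta_{s,i}=0$, then $\mu_{s,i}\leq0$ and $b_{s,i}=0$.
\item[(ii)] If $\beta_{s,i}=1$, then $b_{s,i}\in\{0,1\}$. Indeed, suppose that $b_{s,i}>0$. Then $a_{s,i}=1$ and $a_{s,i'}=0$ for $i'\neq i$, and the readings take the same values. So $\alpha_{s,i}=2$ and $\alpha_{s,i'}\leq1$. Thus $\mu_{s,i}\geq1$ and $b_{s,i}=1$.
\item[(iii)] If $\beta_{s,i}=1$ and $\beta_{s,i'}=0$ for all $i'\neq i$, then $\mu_{s,i}\geq1$ and $b_{s,i}=1$.
\end{enumerate}
We deduce that
\begin{equation}\label{eq:pure}
\lambda_{j,i}>0\qquad\Longrightarrow\qquad b_{s,i}\in\{0,1\}\ \text{ for all $s$ with }j(s)<j .
\end{equation}
To see this, use induction on $j(s)$. By \eqref{eq:ladder} we have $\lambda_{j(s),i}=1$. So all registers entering $\beta_{s,i}$ equal $0$ or $1$. By \eqref{eq:read}, the same is true of $\beta_{s,i}$, and (i) or (ii) applies.

For $1\leq j\leq J+1$, let
$$X_j:=\{i:\ \lambda_{j,i}>0,\text{ and }b_{s,i}=0\text{ for all $s$ with }j(s)<j\}.$$
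These sets decrease, and $|X_1|\leq\sigma q$ by \eqref{eq:ladder} and Lemma \ref{lem:walls}. Let $s$ be a name of round $j$. If $\beta_{s,i'}>0$, then $i'\in Q_s$; moreover, by \eqref{eq:read}, $\lambda_{j,i'}>0$ and $b_{s',i'}\neq1$ whenever $j(s')<j$. With \eqref{eq:pure} this gives $i'\in Q_s\cap X_j$. Suppose now that $Q_s\cap X_j=\{i\}$ with $i\in X_{j+1}$. Then $\lambda_{j,i}=1$, so $\beta_{s,i}=1$, and all other bids for $s$ vanish. By (iii), $b_{s,i}=1$, which contradicts $i\in X_{j+1}$. Lemma \ref{lem:selectors} therefore shows that $X_{J+1}$ is empty.

Put $I(\z):=\{i:\lambda_{J+1,i}>0\}$. For $i\in I(\z)$, the numbers $b_{s,i}$ lie in $\{0,1\}$ and are not all zero. Let $\nu_\z(i)$ be the least $s$ with $b_{s,i}=1$. This is injective by the definition of $\Omega$, and (1) is clear.

For (2), if $i$ is active at $z$, then $0<\theta_i<1$ by \eqref{eq:read}. So $\lambda_{J+1,i}=1$ and $\widehat\lambda_{J+1,i}(z)=1$. Readings at $z$ and $z'$ differ by less than $1$. Hence $\widehat\lambda_{J+1,i}(z')>0$, and $i\in I(\z')$ by \eqref{eq:read}. At both points, each $b_{s,i}$ lies in $\{0,1\}$ and equals its reading. So these values agree at the two points, and so do the names.
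\end{proof}

\section{The proof of Theorem \ref{thm:band}}\label{sec:band}

\subsection{From names to orthonormal bases}

\begin{proposition}\label{prop:bases}
There is an absolute constant $C_2\geq1$ with the following property. For every $\delta\in(0,\frac1{10}]$ there are $\sigma,c\in(0,\delta]$ such that, for large $q$ and $\ell\leq cq$, the construction of \S\ref{sec:names} applies with $k\leq\delta q$, and Lemma \ref{lem:slow} provides a map $T$ with $K=\lfloor\sigma q\rfloor$ columns. Moreover, for any $\eta$-code, one can attach to each $\z\in Z$ an orthonormal basis $e_1(\z),\dots,e_q(\z)$ of $\R^q$, whose first $K$ vectors are the columns of $T(v)$ and whose last $k$ vectors are specified only up to sign, so that:
\begin{enumerate}
\item $e_j(-\z)=-e_j(\z)$, up to sign if $j>q-k$;
\item $|e_j(\z)-e_j(\z')|\leq C_2\varrho/\eta$, for a suitable sign if $j>q-k$;
\item $\langle e_j(\z),e_j(\z')\rangle\geq1-|v-v'|-\delta$ if $K<j\leq q-k$.
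\end{enumerate}
\end{proposition}

\begin{proof}
Let $\kappa\leq\frac1{28}$ be a sufficiently small absolute multiple of $\delta$. We take $\sigma\leq\kappa^2$ small in terms of $\delta$, and then $c$ small in terms of $\sigma$. This gives the assertions about $k$ and $T$. We view $\chi(v_0)$ as a diagonal matrix.

\smallskip\noindent\emph{Step 1: a generic fixed basis.}
Consider the following subspaces $V\subseteq\R^q$:
\begin{enumerate}
\item[(a)] the coordinate subspaces of dimension at most $\sigma q$;
\item[(b)] the ranges of $\chi(v_0)T(v_0)$, for $v_0\in\mathcal N$;
\item[(c)] the ranges of $\chi(v_0)-\chi(v_0')$, for $v_0,v_0'\in\mathcal N$.
\end{enumerate}
There are at most $(e/\sigma)^{\sigma q}+2e^{2\sigma q}$ of them. Take a uniformly random orthogonal $q\times q$ matrix. Let $Y$ consist of its first $K+k$ columns, and label the other columns $o_{K+1},\dots,o_{q-k}$. Apply \eqref{eq:conc} to the vectors $o_j$ and to the image under $Y$ of a $\frac12$-net of $\Sp^{K+k-1}$. There are at most $q+6^{K+k}$ such vectors $y$. For small $\sigma$ and large $q$, a union bound lets us fix the matrix so that
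\begin{equation}\label{eq:generic}
|\Pi_Vy|\leq\sqrt{\dim V/q}+\kappa
\end{equation}
for all these $V$ and $y$. Call a unit vector \emph{generic} if it is one of the $o_j$ or lies in the range of $Y$. Then $|\Pi_Vy|\leq4\kappa$ for all generic $y$ and all $V$ of type (a) or (b).

\smallskip\noindent\emph{Step 2: crossing walls by rotations.}
Let $\mathsf e_i$ and $\mathsf r_s$ be the standard bases of the two summands of $\R^q\oplus\R^k$. For $\z\in Z$, choose a set $I$ with $\{i:i\text{ is active at }z\}\subseteq I\subseteq I(\z)$. Define a linear map $\Lambda$ of $\R^q\oplus\R^k$ by
$$\Lambda\mathsf e_i=\cos\vartheta_i\,\mathsf e_i-\sin\vartheta_i\,\mathsf r_s,\qquad\Lambda\mathsf r_s=\sin\vartheta_i\,\mathsf e_i+\cos\vartheta_i\,\mathsf r_s\qquad(i\in I,\ s=\nu_\z(i)),$$
and by $\Lambda\mathsf e_i=\cos\vartheta_i\,\mathsf e_i=\pm\mathsf e_i$ and $\Lambda\mathsf r_s=\mathsf r_s$ on the other basis vectors. Since $\nu_\z$ is injective, $\Lambda$ is orthogonal.

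By a \emph{sign change} we mean a linear map $S$ that fixes every $\mathsf e_i$ and sends each $\mathsf r_s$ to $\pm\mathsf r_s$. A different choice of $I$ replaces $\Lambda$ by $\Lambda S$ for a sign change $S$. Let $H$ act as $-1$ on $\R^q$ and as $+1$ on $\R^k$. Since $\vartheta_i(-z)=\pi-\vartheta_i(z)$, the formulas give
\begin{equation}\label{eq:Lodd}
\Lambda(-\z)=H\Lambda(\z)S\qquad\text{for some sign change }S.
\end{equation}
If $|z-z'|<\eta$, Proposition \ref{prop:names} allows us to use at both $\z$ and $\z'$ the set $I$ of indices active at one of them, with the same names. With this choice,
\begin{equation}\label{eq:Llip}
\|\Lambda(\z)-\Lambda(\z')\|\leq\max_i|\vartheta_i(z)-\vartheta_i(z')|\leq\pi|z-z'|/\eta .
\end{equation}

Let $U:=T(v)\oplus\mathrm{id}:\R^K\oplus\R^k\to\R^q\oplus\R^k$. This is an isometric embedding, and $U(-v)=HU(v)$. Choose $v_0$ for $v$ as in Lemma \ref{lem:walls}. By the last assertion of Proposition \ref{prop:names}, $\Lambda\mathsf e_i=\chi_i(v_0)\mathsf e_i$ for all but at most $\sigma q$ indices. For generic $y$, Step 1 therefore gives
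\begin{equation}\label{eq:small}
|\Lambda y-\chi(v_0)y|\leq8\kappa,\qquad|U^\top\Lambda y|\leq8\kappa+2\sigma+|T(v_0)^\top\chi(v_0)y|\leq14\kappa .
\end{equation}
In particular $\|U^\top\Lambda Y\|\leq\frac12$.

\smallskip\noindent\emph{Step 3: removing the auxiliary coordinates.}
We use the classical feedback construction for orthogonal maps (cf.\ \cite{Red}). For $y\in\R^q\oplus\R^k$ orthogonal to the range of $Y$, put
$$w:=(\mathrm{id}-U^\top\Lambda Y)^{-1}U^\top\Lambda y,\qquad Wy:=\Lambda(y+Yw)-Uw .$$
Then $w=U^\top\Lambda(y+Yw)$. So $Wy$ is orthogonal to the range of $U$, and
$$|Wy|^2+|w|^2=|y+Yw|^2=|y|^2+|w|^2 .$$
Thus $W$ is a linear isometry into the orthogonal complement in $\R^q$ of the columns of $T(v)$. We complete these columns to an orthonormal basis by setting
$$e_j:=Wo_j\quad(K<j\leq q-k),\qquad e_{q-k+s}:=W\mathsf r_s\quad(s\in[k]).$$

Sign changes fix the range of $Y$. Hence replacing $\Lambda$ by $\Lambda S$ replaces $W$ by $WS$, which affects only the signs of the last $k$ vectors. Replacing $(\Lambda,U)$ by $(H\Lambda,HU)$ replaces $W$ by $HW=-W$. So \eqref{eq:Lodd} proves (1).

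The inverse matrix in the definition of $w$ has norm at most $2$. By the identity $A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$, we get $\|W-W'\|=O(\|\Lambda-\Lambda'\|+\|U-U'\|)$. So \eqref{eq:Llip} and Lemma \ref{lem:slow} prove (2) when $|z-z'|<\eta$. Otherwise (2) is trivial for $C_2\geq2$.

Finally, for $y=o_j$, \eqref{eq:small} gives $|w|\leq28\kappa$, and so $|e_j(\z)-\chi(v_0)o_j|\leq64\kappa$. Let $V$ be the range of $\chi(v_0)-\chi(v_0')$. By \eqref{eq:generic} and item (2) of Lemma \ref{lem:walls},
$$\langle\chi(v_0)o_j,\chi(v_0')o_j\rangle=1-2|\Pi_Vo_j|^2\geq1-|v_0-v_0'|-O(\kappa)\geq1-|v-v'|-O(\kappa).$$
This proves (3).
\end{proof}

\subsection{Constructing a completion}

The constant in item (2) above is not small, whereas (F2) asks for a small one. We gain the missing factor by tensoring with a space of logarithmic dimension.

\begin{proof}[Proof of Theorem \ref{thm:band}]
By \eqref{eq:lb} and Proposition \ref{prop:criterion}, it suffices to construct an $\eps_1$-slow frame of size at least $K_1$ with an $\eps_1$-completion. We may assume that $m$ is large, by decreasing the constant in the theorem.

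Fix $\delta$ with $10C_2\sqrt\delta\leq\eps_1$, and let $\sigma,c$ be given by Proposition \ref{prop:bases}. Let $g_1:=\lceil A\log N\rceil$ and $g_2:=g_1+1$, where $A\geq C_1$ is a constant that is large in terms of $\delta$. We can write
$$N=q_1g_1+q_2g_2\qquad\text{with integers}\qquad\frac N{3g_1}\leq q_1,q_2\leq\frac N{g_1};$$
it is enough to choose $q_2\equiv N\pmod{g_1}$ within $g_1$ of $N/(2g_2)$. Assume that $\ell\leq cN/(3g_1)$. This is a range of the form stated in the theorem.

\smallskip\noindent\emph{One summand.}
Let $(q,g)$ be either $(q_1,g_1)$ or $(q_2,g_2)$. Since $qg\geq C_1q\log q$, Lemma \ref{lem:code} gives a $\frac1{10}$-code with values in $\R^{qg}=\R^q\otimes\R^g$. We obtain $\psi$ and $Z$ from \eqref{eq:psi}, and bases $e_j(\z)$ from Proposition \ref{prop:bases}.

For each $j\in[q]$ choose an orthonormal basis $y_{j,1},\dots,y_{j,g}$ of $\R^g$, in such a way that
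$$|\langle y_{j,a},y_{j',a'}\rangle|\leq\delta\qquad\text{whenever }j\neq j'.$$
By \eqref{eq:conc}, applied to lines, independent random bases fail to have this property with probability at most $2N^2e^{-c_0\delta^2g/4}<1$. The vectors
$$f_{j,a}(\z):=e_j(\z)\otimes y_{j,a}$$
form an orthonormal basis of $\R^{qg}$. Those with $j\leq K=\lfloor\sigma q\rfloor$ are defined for all $v$ and form a $\delta$-slow frame. We declare those with $j>q-k$ twisted. Then (F1) holds.

For (F2), consider two different indices $(j,a)$ and $(j',a')$. If $j=j'$, the inner product vanishes. If $j\neq j'$, then $e_j(\z)\perp e_{j'}(\z)$, and so, for suitable signs,
$$|\langle f_{j,a}(\z),f_{j',a'}(\z')\rangle|\leq\delta\,|e_{j'}(\z')-e_{j'}(\z)|\leq10C_2\delta\varrho\leq\eps_1\varrho .$$
When $j'\leq K$, this holds for arbitrary $\z'$, since $T$ is $2$-Lipschitz. For (F3), items (2) and (3) of Proposition \ref{prop:bases} give, for $K<j\leq q-k$,
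$$1-|v-v'|-\langle f_{j,a}(\z),f_{j,a}(\z')\rangle\leq\min\big\{\delta,(10C_2\varrho)^2\big\}\leq10C_2\sqrt\delta\,\varrho\leq\eps_1\varrho .$$

\smallskip\noindent\emph{The direct sum.}
On $\R^N=\R^{q_1g_1}\oplus\R^{q_2g_2}$ use the map $\psi(v,z_1,z_2):=(\psi_1(v,z_1),\psi_2(v,z_2))$, which is odd and has norm at most $1$. If $|z-\psi(\z)|\leq\frac1{10}$, then the bases of both summands are defined, and we take their union. Conditions (F1)--(F3) are preserved. There are at most $\delta N\leq N/10$ twisted indices. The slow frame has size between $\sigma N/2$ and $\sigma N$. By \eqref{eq:lip}, the Lipschitz constant of $\psi$ is
$$O_\sigma\Big(\sqrt{N/\log N}\,\log\log N\Big)=o\big(\sqrt N\big).$$
For large $N$ we have therefore constructed an $\eps_1$-completion of an $\eps_1$-slow frame of size at least $K_1$.
\end{proof}

\section{The proof of Theorem \ref{thm:plateau}}\label{sec:plateau}

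The factor $\log m$ in Theorem \ref{thm:band} comes from Lemma \ref{lem:code} and from the tensor product. Neither is needed if one asks only for continuity.

\begin{proof}[Proof of item (1)]
We may assume that $m$ is large. Apply Proposition \ref{prop:bases} with $\delta=\frac1{10}$ and $q=N$, and let $\ell\leq cN$.

Choose a matrix $A$ with $4k$ rows and $2kq$ columns, any $4k$ of which are independent; a Vandermonde matrix will do. Elements of $\Omega$ have at most $2k$ nonzero entries, so $A$ is injective on $\Omega$. Let $\star:\R^\ell\times\R^{4k}\to\R^{\ell+4k-1}$ be multiplication of polynomials. The map $(v,\omega)\mapsto(v,\,v\star A\omega)$ is continuous, odd and injective on $\Sigma$, and its target has dimension $2\ell+4k-1\leq N$. Since $\Sigma$ is compact, a small multiple of it is an $\eta$-code with values in $\R^N$, for some $\eta>0$.

Take $\psi$, $Z$ and $e_j(\z)$ for this code. Order the coordinates in Lemma \ref{lem:haar} so that the last $k$ belong to $I_1$. Then
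$$P(\z):=\Big\{\sum_jp_je_j(\z):p\in P_N\Big\}$$
does not depend on the choice of signs, and $P:Z\to F_m$ is continuous and odd.

For $x\in\Sp^n$ with $t<\frac\pi2$, put $\z:=(v,\tan t\cdot u)$ and $\Phi:=z-\psi(\z)$. Send $x$ to the point of $\Sp^m*F_m$ that gives weight $\min\{1,|\Phi|/\eta\}$ to $\Phi/|\Phi|$ and the remaining weight to $P(\z)$. Each of the two coordinates is defined wherever its weight is positive. Since $\psi$ is bounded, the map extends continuously to $\{t=\frac\pi2\}$ by $x\mapsto u$. It is odd, so $c_{m,n}=\zeta_m$ by \eqref{eq:join}.
\end{proof}

\begin{proof}[Proof of item (2)]
Suppose that $c_{m,n}=\zeta_m$. By \eqref{eq:join}, $\Sp^n$ is a union of symmetric open sets $U_1$ and $U_2$ that have continuous odd maps to $\Sp^m$ and $F_m$, respectively. Let $\gamma$ generate $H^1(\R P^n;\mathbb F_2)$. Then $\gamma^{m+1}$ vanishes on $U_1/\pm$.

The vertices of the simplices form an $(m+2)$-sheeted cover of $U_2/\pm$. Let $V$ be the vector bundle associated with this cover by the standard $(m+1)$-dimensional representation of the symmetric group. Taking linear combinations of the vertices identifies $V$ with $m+1$ copies of the tautological line bundle. Its Stiefel--Whitney classes therefore satisfy $w_1=(m+1)\gamma$ and $w_{m+1}=\gamma^{m+1}$.

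A mod $2$ cohomology class of a symmetric group is zero if its restriction to every elementary abelian $2$-subgroup is zero \cite{Qui}. An intransitive subgroup fixes a nonzero vector of the standard representation, so $w_{m+1}$ restricts to zero on it. A transitive elementary abelian $2$-subgroup exists only if $m+2$ is a power of two. Since $m+2\geq4$ in that case, such a subgroup consists of even permutations, and $w_1$ restricts to zero on it. Hence either $w_{m+1}=0$, or $m+1$ is odd and $w_1w_{m+1}=0$. In both cases $\gamma^{m+2}$ vanishes on $U_2/\pm$.

It follows that $\gamma^{2m+3}=0$ on $\R P^n$, so $n\leq2m+2$. Together with \eqref{eq:lb}, this proves (2).
\end{proof}

\appendix

\section{The proofs of Lemmas \ref{lem:walls} and \ref{lem:selectors}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:walls}]
Let $\mathcal N$ be a $\frac{\sigma^2}{60}$-net of $\Sp^{\ell-1}$ with at most $(180/\sigma^2)^\ell$ points. Let $G$ have independent centered Gaussian entries of standard deviation $10/\sigma$, and let $\chi(v_0)$ be the sign vector of $Gv_0$. By the standard bound for Gaussian matrices \cite[\S7.3]{Ver}, $\|G\|\leq30\sqrt q/\sigma$ with probability tending to one as $q\to\infty$.

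For fixed $v_0,v_0'$ and $i$, the event $|(Gv_0)_i|<2$ has probability less than $\sigma/4$. The event $\chi_i(v_0)\neq\chi_i(v_0')$ has probability $\ds(v_0,v_0')/\pi\leq\frac12|v_0-v_0'|$. By Hoeffding's inequality, outside an event of probability at most $2|\mathcal N|^2e^{-\sigma^2q/8}$, item (2) holds and each $v_0\in\mathcal N$ has at most $\sigma q/2$ indices with $|(Gv_0)_i|<2$. If $c$ is small, then $q\geq1/c$ is large, $|\mathcal N|\leq e^{\sigma q}$, and some $G$ has all these properties.

Given $v$, choose $v_0\in\mathcal N$ with $|v-v_0|\leq\sigma^2/60$. The number of indices with $|(Gv-Gv_0)_i|>1$ is at most $\|G\|^2|v-v_0|^2\leq\sigma q/2$. This gives (1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:selectors}]
Put $\sigma_1:=\sigma$ and $\sigma_{j+1}:=\sigma_j^{3/2}$, and let $J$ be the last index with $\sigma_Jq\geq1$. Then $J=O(\log\log q)$.

Fix $j\leq J$, and consider the pairs $X'\subseteq X\subseteq[q]$ with $|X|\leq\sigma_jq$ and $|X'|>\sigma_{j+1}q$. There are at most $(2e/\sigma_j)^{\sigma_jq}$ of them. Let $Q$ contain each element of $[q]$ independently with probability $1/(2\sigma_jq)$. For a given pair, $Q\cap X$ consists of a single element of $X'$ with probability at least $|X'|/(4\sigma_jq)\geq\frac14\sigma_j^{1/2}$. By a union bound, there are $\lfloor4\sigma_j^{1/2}q\log(2e/\sigma_j)\rfloor+1$ sets $Q$ such that, for every pair, this happens for at least one of them. We take these as the sets of round $j$.

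The total number of sets is $\sum_jO(\sigma_j^{1/3}q)=O(\sigma^{1/3}q)$. For sets $X_j$ as in the statement, induction gives $|X_j|\leq\sigma_jq$ for every $j$. In particular $|X_{J+1}|<1$.
\end{proof}

\end{document}
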